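\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fthm}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\bM}{\mathbb M}
\newcommand{\bT}{\mathbb T}
\newcommand{\bI}{\mathbf I}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\tI}{\mathtt I}
\newcommand{\tJ}{\mathtt J}
\newcommand{\m}{\mathsf m}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pt}{\mathrm{pt}}

\title{On logarithmic quantum $K$-groups of flag bundles}
\author{Claude}
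\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato proved that the push-forward between partial flag manifolds becomes a morphism of small quantum $K$-rings when the contracted Novikov variables are set to $1$. We show that this is the constant term of a theorem about all logarithmic differential forms on spaces of stable maps. These forms deform the quantum product by a parameter $t$. The deformed push-forward is multiplicative to all orders in $t$, for every flag bundle over every smooth projective variety, and also for the big product. The deformed structure constants are rational in the contracted variables, with an explicit denominator. At a second specialization, which tends to infinity as $t\to0$, the pull-back is multiplicative.
\end{abstract}

\section*{Introduction}

Let $G$ be a simply connected simple algebraic group over $\C$, and let $P'\subset P$ be parabolic subgroups containing a maximal torus $H$. The push-forward along $G/P'\to G/P$ does not respect tensor products. Kato~\cite{Kat19} discovered that it does respect quantum products. Once the Novikov variables of the contracted curves are set to $1$, it becomes a surjection of algebras
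\begin{equation*}
qK_H(G/P')\twoheadrightarrow qK_H(G/P)\tag{$\dagger$}
\end{equation*}
under which Schubert classes go to Schubert classes. The substitution is allowed because the structure constants are polynomials~\cite{ACT}. The case $P=G$ is due to Buch--Chung--Li--Mihalcea~\cite{BCLM}, and Chow--Leung~\cite{CL} found a second proof. The map $(\dagger)$ is now a standard way to pass from complete to partial flags; see~\cite{AHMOX,IKN}.

These algebras are defined by the structure sheaves of the spaces of stable maps. We replace the structure sheaf by
\[
\sum_{p\ge0}(-t)^p\,[\Omega^p(\log\partial)],
\]
where $\partial$ is the divisor of singular curves. This has a virtual meaning for any smooth projective variety $X$ with an action of a torus $H$. It gives a product $\star$ on the space $qK^t_H(X)$ of Novikov series $\sum_\beta a_\beta Q^\beta$ with $a_\beta\in K_H(X)[\![t]\!]$ (see \S\ref{sec:qK}). At $t=0$ it is the product of Givental and Lee. Our aim is to extend $(\dagger)$ to all orders in $t$.

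By a \emph{flag bundle} we mean a map $\pi:X=E/P_L\to Y$. Here $Y$ is a smooth projective $H$-variety, $L$ is a connected semisimple group of adjoint type, $P_L\subset L$ is parabolic, and $E$ is an $H$-equivariant principal $L$-bundle on $Y$. Let $\wp_\pi=\sum_k t^k\dim H^{2k}(L/P_L)$, and put
\[
\pi_!(a\,Q^\beta):=\frac{Q^{\pi_*\beta}}{\wp_\pi}\sum_{p\ge0}(-t)^p\,\pi_*(a\otimes\Omega^p_\pi),
\qquad
\Delta:=\prod_{\al>0}\bigl(1-t^{1+\mathrm{ht}\,\al^\vee}Q^{\al^\vee}\bigr).
\]
The product runs over the positive roots of $L$, and a coroot is viewed as a (possibly zero) curve class in a fiber. A Novikov series is \emph{$\pi$-finite} if it involves only finitely many $\beta$ with any given $\pi_*\beta$. Let $qK^t_H(X/Y)$ consist of the series in which the coefficient of each power of $t$ is $\pi$-finite. This is the domain of $\pi_!$.

\begin{fthm}[$\doteq$ Theorem~\ref{main}]\label{fpush}
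Let $\pi:X\to Y$ be a flag bundle. For $a,b\in K_H(X)$, the series $\Delta\cdot(a\star b)$ is $\pi$-finite. Hence $qK^t_H(X/Y)$ is an algebra. The map
\[
\pi_!:qK^t_H(X/Y)\twoheadrightarrow qK^t_H(Y)
\]
is a surjective morphism of algebras. It also takes the big quantum product at $\bx$ to the big quantum product at $\pi_!\bx$.
\end{fthm}

\begin{fthm}[$\doteq$ Corollary~\ref{GP}]\label{fGP}
The structure constants of $\star$ on $G/P$ lie in $\Delta^{-1}K_H(\pt)[t,Q]$. For $\pi:G/P'\to G/P$, the morphism $\pi_!$ sends motivic Schubert classes to motivic Schubert classes. Modulo $t$, these are the usual Schubert classes and $\pi_!$ is $(\dagger)$.
\end{fthm}

The denominator already occurs for $\P^1$ (see \S\ref{sec:ex}). The deformation also has a contravariant functoriality, which involves negative powers of $t$.

\begin{fthm}[$\doteq$ Theorem~\ref{main}]\label{fpull}
Let $\pi:X\to Y$ be a flag bundle and $a,b\in K_H(Y)$. Then $\pi^*a\star\pi^*b$ is $\pi$-finite, and the substitution
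\[
\spe:Q^\beta\mapsto t^{-\langle\beta,c_1(T_\pi)\rangle}Q^{\pi_*\beta}
\]
turns it into $\pi^*(a\star b)$.
\end{fthm}

The coefficients of positive powers of $t$ are not birational invariants of the moduli spaces, so arguments with rational singularities do not reach them. They are instead additive under stratification, and this reduces our problem to smooth curves. The sections of a flag bundle over $\P^1$ form a motivic Eisenstein series, on which an affine Hecke algebra acts at each marked point. The contracted Novikov variables are the parameter of a principal series. This explains both specializations. For complete flags, the trivial representation is a quotient of the principal series at $Q^{\al_i^\vee}=1$, and it is a subrepresentation at $Q^{\al_i^\vee}=t^{-2}$. We use neither $(\dagger)$ nor the finiteness theorem of~\cite{ACT}.

Several ideas come from earlier work. The constancy of the residue of an Eisenstein series over a function field is due to Harder~\cite{Har}, and motivic Eisenstein series were introduced by Kapranov~\cite{Kap}. Lemma~\ref{cyc} is a form of the cyclicity criterion of S.-I.~Kato~\cite{Kat82}. We rely on motivic Chern classes~\cite{BSY,FRW,AMSS}. Twists by the ordinary cotangent complex were studied in~\cite{HK}, and differential forms on quasi-map spaces in~\cite{BFS}. For quantum theories of cotangent bundles of flag manifolds, see~\cite{KPSZ}, and see~\cite{CCCL} for a Hecke algebra action in that setting. We make no comparison with these theories, and we treat only genus zero.

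In \S1 we collect facts on Hecke algebras and motivic classes, and define $\star$. In \S2 we study the Eisenstein series (Theorem~\ref{Eis}), relate it to stable maps, and deduce the main results from identities for any number of marked points (Theorem~\ref{npoint}). In \S3 we work out two examples.

\section{Preliminaries}

We work over $\C$, and all $K$-groups are complexified. We put $\la(\mathcal E):=\sum_p(-t)^p[\wedge^p\mathcal E]$ and extend $\la$ multiplicatively to virtual bundles, as a power series in $t$. Elements of $\Bbbk:=\C(t^{1/2})$ are expanded at $t=0$ when necessary.

\subsection{Root systems and affine Hecke algebras}

Let $T\subset B\subset L$ be a maximal torus and a Borel subgroup. Put $F:=L/B$ and $N:=\dim F$. We write $\Phi\supset\Phi_+$ for the roots and the positive roots, $\tI$ for the index set of the simple roots, $W$ for the Weyl group, and $P^\vee$ for the cocharacter lattice of $T$. Let $Q^\vee_+$ be the monoid spanned by the positive coroots. A subset $\tJ\subset\tI$ determines $\Phi_\tJ$, $W_\tJ$, a parabolic subgroup $P(\tJ)$, and the half sum $\rho_\tJ$ of $\Phi_{\tJ,+}$. We put
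\[
\rho:=\rho_\tI,\qquad c_\tJ:=\sum_{u\in W_\tJ}t^{-\ell(u)},\qquad c:=c_\tI.
\]

We write elements of $\widetilde W:=W\ltimes P^\vee$ as $x=u\tau_\nu$, where $\tau_\nu$ is the translation by $\nu$. Let $s_i$ ($i\in\tI_{\rm af}$) be the reflections in the walls of the fundamental alcove. Let $\al_i\in\Phi$ be the linear part of the $i$-th affine simple root, and let $\Pi\subset\widetilde W$ be the group of elements of length zero. For a point $\xi$ inside the fundamental alcove, put
\[
\ell_\tJ(x):=-\!\sum_{\al\in\Phi_{\tJ,+}}\!\lfloor\langle x^{-1}\xi,\al\rangle\rfloor
=\#\{\al\in\Phi_{\tJ,+}\mid u\al<0\}+\langle\nu,2\rho_\tJ\rangle .
\]
Counting walls shows that $\ell_\tJ(\eta x)=\ell_\tJ(x)$ for $\eta\in\Pi$. It also shows that $\ell_\tJ(s_ix)-\ell_\tJ(x)$ is $\pm1$ if $u^{-1}\al_i\in\pm\Phi_{\tJ,+}$, and is $0$ otherwise.

Let $\bM$ be the $\Bbbk$-vector space with basis $\{e_x\}_{x\in\widetilde W}$. It is a free $\Bbbk[P^\vee]$-module with basis $\{e_u\}_{u\in W}$ under $q^\nu e_x:=e_{x\tau_{-\nu}}$. We also use the variables $Q^\nu:=t^{-\langle\nu,2\rho\rangle}q^\nu$, so that $\Delta\in\Bbbk[P^\vee]$. Define $\Bbbk[P^\vee]$-linear operators by $\eta e_x:=e_{\eta x}$ for $\eta\in\Pi$, and
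\begin{equation}\label{Ci}
C_ie_x:=e_x+e_{s_ix},\qquad C_ie_{s_ix}:=t^{-1}(e_x+e_{s_ix})\qquad\text{if }u^{-1}\al_i>0.
\end{equation}
We put $\delta:=e_1$, $\one_\tJ:=\sum_{u\in W_\tJ}e_u$, and $\one:=\one_\tI$. Consider the $\Bbbk$-linear map
\[
\epsilon_\tJ:\bM\to\bigoplus_{u\in W/W_\tJ}\Bbbk\,\bar e_u,\qquad e_x\mapsto t^{-\ell_\tJ(x)}\bar e_u .
\]
It is semilinear for the substitution $\spe_\tJ:Q^\nu\mapsto t^{-\langle\nu,2\rho-2\rho_\tJ\rangle}$. Note that $\spe_\tI(Q^\nu)=1$.

\begin{lem}\label{triv}
The operators $C_i$ and $\eta\in\Pi$ descend along $\epsilon_\tJ$. The vector $\epsilon_\tJ(\one)=c_\tJ\sum_u\bar e_u$ is fixed by each $C_i-t^{-1}$ and by $\Pi$.
\end{lem}

\begin{proof}
By the properties of $\ell_\tJ$, the group $\Pi$ acts by permuting the $\bar e_u$. Similarly, $C_i$ sends $\bar e_u$ to
\[
\bar e_u+\bar e_{s_iu},\qquad t^{-1}(\bar e_u+\bar e_{s_iu}),\qquad(1+t^{-1})\bar e_u,
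\]
according as $u^{-1}\al_i$ lies in $\Phi_+\setminus\Phi_\tJ$, in its negative, or in $\Phi_\tJ$. Now sum over the cosets.
\end{proof}

\begin{lem}\label{cyc}
The submodule of $\bM$ generated by $\one$ under $\Bbbk[P^\vee]$, $\Pi$ and the $C_i$ contains $\Delta\bM$.
\end{lem}

\begin{proof}
Let $\cH$ be the Hecke algebra of $\widetilde W$, with $(T_i+1)(T_i-t^{-1})=0$. We recall its Bernstein presentation~\cite[\S3]{Lus}. The elements $\theta_\nu:=t^{\langle\nu,\rho\rangle}T_{\tau_\nu}$ for dominant $\nu$ extend to a copy $\Bbbk[\theta]$ of the group algebra of $P^\vee$. The $T_u\theta_\nu$ form a basis of $\cH$, and $\cH$ embeds into $\Bbbk(\theta)\rtimes W$ by
\[
T_i+1\mapsto(1+s_i)\,\frac{t^{-1}-\theta_{-\al_i^\vee}}{1-\theta_{-\al_i^\vee}}\qquad(i\in\tI).
\]
For sufficiently dominant $\nu$ we have $\ell(x\tau_\nu)=\ell_\tI(x\tau_\nu)$. Hence $e_x\mapsto T_{x\tau_\nu}T_{\tau_\nu}^{-1}$ identifies $\bM$ with $\cH$. It turns $C_i$ and $\eta$ into left multiplication by $T_i+1$ and $T_\eta$. It turns $t^{\langle\nu,\rho\rangle}Q^\nu$ into right multiplication by $\theta_{-\nu}$. Moreover,
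\[
\one=\sum_{u\in W}T_u=\Bigl(\sum_{w\in W}w\Bigr)\prod_{\al>0}\frac{t^{-1}-\theta_{-\al^\vee}}{1-\theta_{-\al^\vee}} .
\]
Indeed, $\sum T_u$ is left $W$-invariant because each $T_i+1$ ($i\in\tI$) is a left factor of it, and the coefficient of the longest element $w_0$ comes from $T_{w_0}$ alone.

The dual group $L^\vee$ is simply connected, so the torus-equivariant $K$-group of its flag manifold is $\Bbbk[\theta]\otimes_{\Bbbk[\theta]^W}\Bbbk[\theta]$ after extension of scalars \cite[Theorem~4.4]{KK}. The class of the base point, restricted to the fixed points, gives $f_k,g_k\in\Bbbk[\theta]$ such that $\sum_kf_k\,w(g_k)$ is $\prod_{\al>0}(1-\theta_{-\al^\vee})$ for $w=1$ and is $0$ otherwise. Therefore
\[
\sum_kf_k\,\one\,g_k=\prod_{\al>0}(t^{-1}-\theta_{-\al^\vee})=t^{-N}\Delta\,\delta .
\]
Since $\delta$ generates $\bM$, the lemma follows.
\end{proof}

\subsection{Motivic Chern classes}

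Let $\Gamma$ be a connected linear algebraic group. In this subsection all varieties, maps and bundles are $\Gamma$-equivariant, and $Z$ is smooth and quasi-projective.

\begin{thm}[\cite{BSY}, {\cite[\S2]{FRW}}]
There are classes $\m(V\to Z)\in K_\Gamma(Z)[t^{\pm1}]$ that are additive under stratification of $V$, commute with proper push-forward in $Z$, and satisfy $\m(Z\to Z)=t^{-\dim Z}\la(\Omega_Z)$.
\end{thm}

This is the Serre dual of the motivic Chern class at $y=-t^{-1}$. We write $\m(V)\in\Z[t^{\pm1}]$ when $Z$ is a point and $\Gamma$ is trivial; thus $\m(\mathbb A^1)=t^{-1}$. The Grothendieck group of varieties over $Z$ is generated by smooth varieties projective over $Z$. Checking on these, we obtain for a smooth map $g:Z'\to Z$
\begin{equation}\label{VRR}
\m(V\times_ZZ'\to Z')=\m(g)\cdot g^*\m(V\to Z),\qquad \m(g):=t^{-\dim g}\la(\Omega_g).
\end{equation}

\begin{lem}\label{log}
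Let $f:\mathcal W\to Z$ be a proper map from a smooth Deligne--Mumford stack whose coarse space is projective over $Z$. Let $D\subset\mathcal W$ be a normal crossing divisor whose complement $U$ is a variety of pure dimension. Then
\[
f_*\la(\Omega_{\mathcal W}(\log D))=t^{\dim U}\m(U\to Z).
\]
\end{lem}

\begin{proof}
Suppose first that $\mathcal W$ is a variety and $D$ has simple normal crossings. Residues give $\la(\Omega(\log D))=\sum_I(-t)^{|I|}\la(\Omega_{D_I})$, summed over the intersections $D_I$ of components of $D$. The claim follows by inclusion--exclusion.

In general, let $r:\widetilde U\to\overline U$ be an equivariant log resolution of the coarse space that is an isomorphism over $U$. It suffices to show that $Rr_*\Omega^p_{\widetilde U}(\log)$ is a sheaf, and that it equals the direct image of $\Omega^p_{\mathcal W}(\log D)$ inside the direct image of $\Omega^p_U$. This is \'etale local, so let $\mathcal W=[V/K]$ with $K$ finite. Choose a $K$-equivariant log resolution $g:\widetilde V\to V$, an isomorphism away from $D$, that admits a map $h:\widetilde V\to\widetilde U$ over $\overline U$. For such a modification of smooth normal crossing pairs, $Rg_*\Omega^p_{\widetilde V}(\log)=\Omega^p_V(\log)$ \cite[Theorem~31.1]{MP}.

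The pull-back $\Omega^p_{\widetilde U}(\log)\to(Rh_*\Omega^p_{\widetilde V}(\log))^K$ splits. A retraction, up to the factor $|K|$, is the Grothendieck dual of the pull-back of logarithmic forms of complementary degree twisted by the boundary ideal. So $Rr_*\Omega^p_{\widetilde U}(\log)$ is a direct summand of the torsion-free sheaf $\Omega^p_V(\log)^K$. The two agree over $U$, and hence are equal.
\end{proof}

For a variety $S$, take the Grothendieck group of varieties over $S$ and tensor it with $\Bbbk$. Let $\mathsf F(S)$ be its quotient by those $\phi$ for which $\m(\phi\times_SV\to Z)=0$ for every diagram $S\leftarrow V\to Z$. We think of its elements as functions on $S$, and we call the multiples of $[S]$ constants. Base change $g^*$ and composition $g_\sharp$ along any map $g$ descend to $\mathsf F$. An equality in $\mathsf F(S)$ can be checked on a stratification of $S$.

\begin{lem}\label{rigid}
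Let $A$ be a connected solvable linear algebraic group, $\mathcal P\to S$ an $A$-torsor, and $V$ an $A$-variety. Then $[\mathcal P\times^AV]\in\mathsf F(S)$ is the constant $\m(V)$.
\end{lem}

\begin{proof}
We first treat two kinds of bundles $g:\mathcal V\to S$ with fiber $V$: projectivized vector bundles, and associated bundles where $A$ is a torus. By additivity we may take $V$ smooth and projective. Both kinds are stable under base change, so we must prove $\m(\mathcal V\to Z)=\m(V)\,\m(S\to Z)$ for each map $S\to Z$.

By induction on $\dim S$, we may replace $S$ by any birational model over $Z$ to which the bundle extends. Vector bundles extend to a compactification after a blow-up. So we may assume that $S$ is smooth and proper over $Z$. A connected group acts trivially on $H^k(V,\Omega^p)$, and therefore $g_*\m(g)=\m(V)$. This proves the claim.

An affine line bundle is a difference of two projectivized vector bundles. Hence $g_\sharp g^*=t^{-1}$ for such a bundle, and $g^*$ is injective. For general $A$ with maximal torus $A_0$, the map $\mathcal P/A_0\to S$ is a tower of affine line bundles. After pulling back to it, we are in the torus case.
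\end{proof}

\subsection{Logarithmic quantum $K$-groups}\label{sec:qK}

Let $X$ be a smooth projective $H$-variety. Novikov series are indexed by numerical classes $\beta$ of effective curves. We number the marked points of $\cM=\overline M_{0,n+1}(X,\beta)$ from $0$ to $n$. Let $f:\mathcal C\to X$ be the universal map, and let $\omega_{\log}$ be the relative dualizing sheaf twisted by the marked points. Write $R\Gamma$ for the push-forward along $\mathcal C\to\cM$. We put
\[
\bT_X:=R\Gamma(f^*T_X)-R\Gamma(\omega_{\log}^{-1}),\qquad
\Lambda_X:=\la(\bT_X^\vee-\bT_\pt^\vee).
\]
Here $\bT_\pt$ is pulled back from $\overline M_{0,n+1}$ if $n\ge2$, and $\bT_\pt:=-1$ if $n=1$. The term $-R\Gamma(\omega_{\log}^{-1})$ is the logarithmic tangent complex of the stack of prestable curves. For a homogeneous target, $\cM$ is smooth with normal crossing boundary~\cite{FP}, and $\bT_X$ is its logarithmic tangent bundle. Define
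\[
\mu_n(a_1,\dots,a_n):=\la(\Omega_X)^{-1}\sum_\beta Q^\beta(\ev_0)_*\Bigl(\cO^\vir\cdot\Lambda_X\cdot\prod_{k=1}^n\ev_k^*a_k\Bigr),
\]
where the unstable term ($n=1$, $\beta=0$) is $a_1$. Let $\bx$ be a linear combination of elements of $K_H(X)[\![t]\!]$ whose coefficients are formal variables. We put
\[
\mu_n^\bx(a_1,\dots,a_n):=\sum_{k\ge0}\frac1{k!}\mu_{n+k}(a_1,\dots,a_n,\bx,\dots,\bx),\qquad
a\star_\bx b:=(\mu_1^\bx)^{-1}\mu_2^\bx(a,b),
\]
and $\star:=\star_0$. At $t=0$, these are the big and small products of~\cite{Giv,Lee}.

\begin{lem}\label{ring}
We have $\mu_{n+1}(a_1,\dots,a_n,1)=\mu_n(a_1,\dots,a_n)$. The product $\star_\bx$ is commutative and associative, with unit $1$.
\end{lem}

\begin{proof}
The map that forgets a point is the universal curve. Along it $\cO^\vir$ pulls back to $\cO^\vir$~\cite{Lee}, and $\bT_X$ increases by $\omega_{\log}^{-1}$. For $n\ge2$, the class $\Lambda_X$ is therefore multiplied by $(1-t\omega_{\log})/(1-t\omega'_{\log})$, where $\omega'_{\log}$ comes from the stabilized curve. The stabilization pushes $\cO$ to $\cO$. By duality and residues, it pushes $\omega_{\log}$ to $\omega'_{\log}$. So $R\Gamma$ of this factor is $1$. For $n=1$ the factor is $(1-t\omega_{\log})/(1-t)$, and $R\Gamma(\omega_{\log})=1$. This proves the first assertion and gives the unit.

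Commutativity is clear. For associativity we follow Givental~\cite{Giv}. Along a gluing map, the normalization sequence gives $\bT_X=\bT_X'+\bT_X''-\ev^*T_X+1$. Likewise $\bT_\pt=\bT'_\pt+\bT''_\pt+1$, even for two-pointed pieces. Hence $\Lambda_X$ restricts to $\Lambda_X'\Lambda_X''/\ev^*\la(\Omega_X)$. By the splitting axioms of~\cite{Lee}, the restriction of $\cO^\vir$ to the fiber over a boundary point of $\overline M_{0,4}$ is the alternating sum of the virtual structure sheaves of the chains that separate the two pairs of points. Chains with $k$ intermediate pieces contribute $\mu_2^\bx((1-\mu_1^\bx)^k\mu_2^\bx(a_1,a_2),a_3)$. Their sum is $\mu_2^\bx(a_1\star_\bx a_2,a_3)$. The three boundary points have the same class, so this expression is symmetric in $a_1,a_2,a_3$.
\end{proof}

\section{Functoriality of the logarithmic quantum $K$-groups}

\subsection{Motivic Eisenstein series}

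For an $L$-bundle $E$ and a character $\zeta$ of $T$, let $\mathcal L_\zeta:=E\times^B\C_{-\zeta}$. The \emph{degree} of a curve $f$ in $E/B$ is the element $d\in P^\vee$ such that $\langle d,\zeta\rangle=\deg f^*\mathcal L_\zeta$ for all $\zeta$.

Fix $\Gamma$ and $n\ge1$. A \emph{family} over a $\Gamma$-variety $S$ consists of the following data:
\begin{itemize}
\item invariant and everywhere distinct maps $p_0=\infty,\ p_1=0,\ p_2,\dots,p_n:S\to\P^1$;
\item an equivariant $L$-bundle $E$ on $\P^1\times S$;
\item equivariant sections $b_k$ of $E/B$ along $p_k$.
\end{itemize}
For $u_0,\dots,u_n\in W$, let $U_d\to S$ be the variety of sections $f$ of $E/B$ of degree $d$ such that $(b_k,f(p_k))$ has relative position $u_k$ for every $k$. We put
\[
\Eis_S(e_{u_0};e_{u_1},\dots,e_{u_n}):=\sum_dq^d\,[U_d].
\]
Line subbundles in a bounded family of vector bundles have bounded-above degree. So this series, with coefficients in $\mathsf F(S)$, is supported on finitely many translates of $Q^\vee_+$. We extend it multilinearly to arguments in $\bM$, allowing power series in $q$ as coefficients.

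Fix $k\ge1$, and let $z$ be the coordinate centered at $p_k$. Let $\bI\subset L[\![z]\!]$ be the Iwahori subgroup given by $B$, and let $\mathbf P_i\supset\bI$ be the minimal parahoric subgroups. We represent $\tau_\nu$ by $z^{-\nu}$. The trivializations of $(E,b_k)$ on the formal disc form an $\bI$-torsor $\widehat S\to S$. Regluing by $g\in L(\!(z)\!)$ changes $(E,b_k)$ only at $p_k$. In this way we obtain a family over the $\P^1$-bundle
\[
g_i:S_i:=\widehat S\times^\bI\mathbf P_i/\bI\to S.
\]
Since $\eta\in\Pi$ normalizes $\bI$, we also obtain a new family $S_\eta$ over $S$.

\begin{lem}\label{hecke}
With $\phi\in\bM$ placed at $p_k$, we have
\begin{align*}
(g_i)_\sharp\Eis_{S_i}(\dots,\phi,\dots)&=\Eis_S(\dots,C_i\phi,\dots),\\
\Eis_{S_\eta}(\dots,\phi,\dots)&=\Eis_S(\dots,\eta\phi,\dots).
\end{align*}
\end{lem}

\begin{proof}
The $\bI$-orbits in $\mathcal F:=L(\!(z)\!)/T[\![z]\!]\,[B,B](\!(z)\!)$ are indexed by $\widetilde W$. Given a section $f$ of degree $d$ and a local trivialization, lift $f$ to $h\in L[\![z]\!]$ and put $\tilde f:=hz^{-d}\in\mathcal F$. Then $\tilde f\in\bI u\tau_d$, where $u$ is the relative position at $p_k$. Let the other arguments be of the form $e_u$. The constant term of $\Eis_S(\dots,e_x,\dots)$ is then the class of the variety $U^x$ of sections with $\tilde f\in\bI x$ and the given positions at the other points. By linearity in $q$, it suffices to compare constant terms.

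A section extends uniquely to the bundle reglued by $g$. Write $g^{-1}h=h'z^{-\nu}$ in $\mathcal F$ with $h'\in L[\![z]\!]$. A local generator of $f^*\mathcal L_{-\zeta}$ acquires a pole of order $\langle\nu,\zeta\rangle$, so the new degree is $d+\nu$. Thus regluing replaces $\tilde f$ by $g^{-1}\tilde f$. The resulting bijections have invariant constructible graphs. In characteristic zero they are piecewise isomorphisms, and so they preserve classes. This proves the second identity.

Let $x=u\tau_\nu$ with $u^{-1}\al_i>0$. The stabilizer of $x\in\mathcal F$ in $\mathbf P_i$ is solvable, and it contains $T$ and the $i$-th simple root subgroup. It therefore fixes the base point of $\mathbf P_i/\bI$ and is transitive on the complement. Hence $\mathbf P_ix=\bI x\sqcup\bI s_ix$, and for each $y$ in this set exactly one $g\in\mathbf P_i/\bI$ has $g^{-1}y\in\bI x$.

So the sections over $S_i$ of type $x$ correspond bijectively to $U:=U^x\sqcup U^{s_ix}$. Those of type $x$ or $s_ix$ correspond to $S_i\times_SU$, whose class is $(1+t^{-1})[U]$ by Lemma~\ref{rigid}. This is~\eqref{Ci}.
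\end{proof}

We regard $e_u$ ($u\in W$) as the characteristic function of the orbit $L\cdot(B,uB)\subset F\times F$. The stabilizers of these orbits are connected and solvable. By Lemma~\ref{rigid}, integration with respect to $\m$ defines an associative convolution $*$ on $\cH_0:=\bigoplus_{u\in W}\Bbbk e_u$, with unit $\delta$. Consider
\[
\mathsf G(y,y'):=\sum_{d\in Q^\vee_+}q^d\,\m\bigl(\{f:\P^1\to F\text{ of degree }d\mid f(\infty)=y,\ f(0)=y'\}\bigr).
\]
This is an element of $\cH_0[\![q]\!]$ with constant term $\delta$. We put $\psi_\tJ:=\one_\tJ*\mathsf G^{-1}$.

\begin{thm}\label{Eis}
For every family and every $\tJ\subset\tI$, the following hold.
\begin{enumerate}
\item For $\phi_k\in\bM$, both $\Eis_S(\psi_\tJ;\phi_1,\one,\dots,\one)$ and $\Delta^{n-1}\Eis_S(\psi_\tJ;\phi_1,\dots,\phi_n)$ are Laurent polynomials in $q$.
\item $\spe_\tI\,\Eis_S(\psi_\tI;\delta,\dots,\delta)$ is the constant $c^{1-n}$.
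\item $\spe_\tJ\,\Eis_S(\psi_\tJ;\one,\dots,\one)$ is the constant $c_\tJ$.
\end{enumerate}
\end{thm}

The substitution in (2) is defined by (1), since $\spe_\tI(\Delta)\ne0$.

\begin{proof}
The argument $\one$ imposes no condition, so $\Eis_S(\psi_\tJ;\phi,\one,\dots,\one)$ depends only on $(E,b_0,b_1)$. Let $\bI^-\subset L[z^{-1}]$ be the opposite Iwahori subgroup. By the Birkhoff decomposition, such triples are classified by $\bI^-\backslash L(\!(z)\!)/\bI=\widetilde W$. Their automorphism groups $\bI^-\cap w\bI w^{-1}$ are connected and solvable. So $S$ is a finite union of strata indexed by $w\in\widetilde W$. By Lemma~\ref{rigid}, our series is a constant $\mathsf E_w(\phi)$ on the stratum $w$, and this constant does not depend on the family.

If $\ell(ws_i)>\ell(w)$, the line $w\mathbf P_i/\bI$ has one point of type $ws_i$, and its other points have type $w$. Lemma~\ref{hecke} at $p_1$ thus gives
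\begin{equation}\label{rec}
\mathsf E_{ws_i}(\phi)=\mathsf E_w\bigl((C_i-t^{-1})\phi\bigr),\qquad \mathsf E_{w\eta}(\phi)=\mathsf E_w(\eta\phi).
\end{equation}
Hence $\mathsf E_w(\phi)=\mathsf E_1(h_w\phi)$, where $h_w$ is a product of operators $C_i-t^{-1}$ and $\eta$.

The triple of type $1$ is the trivial bundle with $b_0=w_0B$ and $b_1=B$. Therefore
\[
\mathsf E_1(e_u)=\int_{y\in F}(\psi_\tJ*\mathsf G)(w_0B,y)\,e_u(B,y)=\m\bigl(w_0P(\tJ)/B\cap BuB/B\bigr).
\]
This is $t^{-\ell_\tJ(u)}$ if $u\in w_0W_\tJ$, and $0$ otherwise. It follows that $\mathsf E_w(\phi)$ is a Laurent polynomial, and that $\spe_\tJ\,\mathsf E_w(\phi)$ is the coefficient of $\bar e_{w_0}$ in $\epsilon_\tJ(h_w\phi)$. This proves the first half of (1), and Lemma~\ref{triv} gives (3). For $\tJ=\tI$, the target of $\epsilon_\tI$ is $\Bbbk$, and Lemma~\ref{triv} gives $\spe_\tI\,\mathsf E_w(\phi)=\epsilon_\tI(\phi)$.

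Now form $\bM^{\otimes n}$ over $\Bbbk[P^\vee]$. Call an element $\Theta$ of it good if $\Eis_S(\psi_\tJ;\Theta)$ is a Laurent polynomial for every family. When $\tJ=\tI$, we also require that its image under $\spe_\tI$ be the constant $c^{1-n}\epsilon_\tI^{\otimes n}(\Theta)$. Since $\epsilon_\tI(\one)=c$, we have shown that $\bM\otimes\one^{\otimes(n-1)}$ consists of good elements. Good elements form a $\Bbbk[P^\vee]$-submodule. By Lemma~\ref{hecke}, it is stable under $C_i$ and $\Pi$ in each factor. Indeed, $(g_i)_\sharp$ multiplies constants by $1+t^{-1}$, while $\epsilon_\tI C_i=(1+t^{-1})\epsilon_\tI$ and $\epsilon_\tI\eta=\epsilon_\tI$. By Lemma~\ref{cyc}, all of $\Delta^{n-1}\bM^{\otimes n}$ is good. This proves the rest of (1), and (2).
\end{proof}

\subsection{Comparison with stable maps}

In this subsection $\pi:X=E/B\to Y$ is a bundle of complete flags. A curve class $\beta$ on $X$ is determined by $\gamma=\pi_*\beta$ and its degree $d$. We fix $\gamma$ and $n\ge2$. We write $\mu_{n,\gamma}$ for the part of $\mu_n$ lying over $\gamma$, with $Q^\beta$ replaced by $Q^d$. The coefficient of $Q^\gamma$ in the corresponding operation for $Y$ is denoted by $\mu^Y_{n,\gamma}$.

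We first embed $Y$ into a homogeneous variety. Choose a faithful $L$-module $V$, with associated bundle $V_E$, and a sufficiently ample $H$-linearized $\cO_Y(1)$. There are $H$-modules $V_1,V_2$ and subbundle inclusions $V_E(-1)\subset V_1\otimes\cO_Y$ and $\cO_Y(-1)\subset V_2\otimes\cO_Y$, the second of which embeds $Y$ into $\P(V_2)$. They define a closed embedding
\[
Y\hookrightarrow Y':=\bigl(\{\text{linear injections }V\to V_1\}\times(V_2\setminus0)\bigr)/(L\times\mathbb G_m).
\]
The bundle $E$ is the restriction of the tautological $L$-bundle $E'$. Both $Y'$ and $X':=E'/B$ are quasi-projective and homogeneous under $GL(V_1)\times GL(V_2)$.

Let $\cM:=\overline M_{0,n+1}(Y,\gamma)$. Let $\cM'$ be the union of those components of the stack of stable maps to $Y'$ that meet $\cM$. Let $\cM_d\to\cM$ and $\cM_d'\to\cM'$ be the stacks of stable maps of degree $d$ to $X$ and $X'$ lying over them. The stacks $\cM'$ and $\cM'_d$ are smooth with normal crossing boundary, and $\cM'_d\to\cM'$ is proper of virtual relative dimension $N+\langle d,2\rho\rangle$.

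Framing the sections of a high power of $\omega_{\log}\otimes f^*\mathcal A^{3}$, for an $H$-linearized very ample $\mathcal A$ on $Y'$, gives $\cM'=[S/GL_m]$. Here $S$ is a smooth locally closed subvariety of a Hilbert scheme of pointed curves, and $\Gamma:=H\times GL_m$ acts on it. Put
\[
\mathcal Z:=\cM\times_{Y^{n+1}}X^{n+1},\qquad Z:=S\times_{(Y')^{n+1}}(X')^{n+1},\qquad\iota:\mathcal Z\to[Z/GL_m].
\]
The locus $Z^\circ\subset Z$ of smooth curves carries a family, since the first three marked points identify each curve with $\P^1$. We write $\Eis:=\Eis_{Z^\circ}$. To $\phi\in\mathsf F(Z^\circ)$ we attach the class
\[
\mathsf s(\phi):=\m(\phi\to Z)/\m(Z^\circ\to Z)\in K_\Gamma(Z)(\!(t^{1/2})\!)
\]
and the operation
\[
O[\phi](a_1,\dots,a_n):=\pi^*\la(\Omega_Y)^{-1}(\ev_0)_*\Bigl(\cO^\vir_{\cM}\cdot\Lambda_Y\cdot\iota^*\mathsf s(\phi)\cdot\prod_{k=1}^n\ev_k^*\bigl(\m(\pi)a_k\bigr)\Bigr),
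\]
where $\ev_k:\mathcal Z\to X$ are the projections. The denominator of $\mathsf s$ is invertible. Indeed, Lemma~\ref{log} gives, on each component,
\begin{equation}\label{den}
\m(Z^\circ\to Z)=t^{-\dim S}\la(\Omega_S(\log))\prod_{k=0}^n\ev_k^*\m(\pi'),\qquad\pi':X'\to Y'.
\end{equation}

An element $\psi\in\cH_0$ has a class $\m(\psi)\in K_L(F\times F)\otimes\Bbbk$, which induces a class $\m(\psi)_E$ on $X\times_YX$. We put
\[
\psi*a:=\m(\pi)^{-1}(\mathrm{pr}_0)_*\bigl(\m(\psi)_E\cdot\mathrm{pr}_1^*a\bigr).
\]
For the projection $\varpi:X\to E/P(\tJ)$ and $a\in K_H(X)$, base change gives
\begin{equation}\label{sym}
\one_\tJ*a=c_\tJ\,\varpi^*\varpi_!a.
\end{equation}
For any flag bundle $\pi$, let $\mathsf g_\pi$ be the part of $\mu_1$ with $\pi_*\beta=0$.

\begin{lem}\label{dict}
The following hold.
\begin{enumerate}
\item $\mu_{n,\gamma}=O[\Eis(\delta;\delta,\dots,\delta)]$, and $\mathsf g_\pi(a)=\mathsf G*a$.
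\item $O[1](a_1,\dots,a_n)=c^n\,\pi^*\mu^Y_{n,\gamma}(\pi_!a_1,\dots,\pi_!a_n)$.
\item $O[\Eis(\psi*\psi';\dots)]=\psi*O[\Eis(\psi';\dots)]$ for $\psi,\psi'\in\cH_0$.
\item If $a_k$ is pulled back from $Y$, then changing the argument of $\Eis$ at $p_k$ from $\delta$ to $\one$ multiplies $O[\Eis(\dots)](a_1,\dots,a_n)$ by $c$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\cM_d=\cM\times_{\cM'}\cM'_d$. The normal bundle of $Y\subset Y'$ is globally generated, and it pulls back to that of $X\subset X'$. So $\mathcal N:=R\Gamma(f^*N_{Y/Y'})$ is a vector bundle, and it is unchanged by contraction of rational components. It gives the relative obstruction theories of both $\cM\to\cM'$ and $\cM_d\to\cM_d'$. Virtual pull-backs are functorial and commute with proper push-forward~\cite{Qu}. Moreover, $\bT_{X'}-\bT_X=\mathcal N=\bT_{Y'}-\bT_Y$ on $\cM_d$. For the evaluation maps $\varphi:\cM_d\to\mathcal Z$ and $\varphi':\cM'_d\to[Z/GL_m]$, we conclude that
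\[
\varphi_*(\cO^\vir\cdot\Lambda_X)=\cO^\vir_\cM\cdot\Lambda_Y\cdot\iota^*\varphi'_*\la(\bT_{X'}^\vee-\bT_{Y'}^\vee).
\]
We apply Lemma~\ref{log} to $\cM'_d\times_{\cM'}S\to Z$. Its locus of smooth curves is the coefficient of $q^d$ in $\Eis(\delta;\delta,\dots,\delta)$, and has dimension $\dim S+N+\langle d,2\rho\rangle$. Together with~\eqref{den}, this gives
\[
\sum_dQ^d\,\varphi'_*\la(\bT_{X'}^\vee-\bT_{Y'}^\vee)=t^N\,\mathsf s\bigl(\Eis(\delta;\delta,\dots,\delta)\bigr)\prod_{k=0}^n\ev_k^*\m(\pi').
\]
The first formula follows because $\la(\Omega_X)=t^N\m(\pi)\,\pi^*\la(\Omega_Y)$.

For the second, recall that $\mu_1(a)=\mu_2(a,1)$. The three-pointed stable maps with $\pi_*\beta=0$ form $E\times^L\overline M_{0,3}(F,d)$. By Lemmas~\ref{log} and~\ref{rigid} for the group $L$, the push-forward of $\sum_dQ^d\Lambda_F$ to $F\times F$ is $t^N\m(\mathsf G)$, as required.

(2) This is the projection formula, since $\pi_*(\m(\pi)a)=c\,\pi_!a$.

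(3) By Lemma~\ref{rigid}, $\Eis(\psi*\psi';\dots)$ is obtained from $\Eis(\psi';\dots)$ by convolving with $\psi$ in the flag $b_0$. An orbit in $F\times F$ is an integral combination of smooth projective $L$-varieties $V\to F\times F$. By homogeneity, each such $V$ is smooth over both factors. It therefore induces a correspondence $Z\xleftarrow{r_0}\mathcal V\xrightarrow{r_1}Z$ that changes only $b_0$, where $r_0$ and $r_1$ are smooth and proper. By~\eqref{VRR}, applied to $\phi$ and to $Z^\circ$,
\[
\mathsf s\bigl((r_0)_\sharp r_1^*\phi\bigr)=(r_0)_*\bigl(\m(r_0)\,r_1^*\mathsf s(\phi)\bigr).
\]
The operator on the right commutes with $\iota^*$ and is linear over classes that do not involve $b_0$. By flat base change, $(\ev_0)_*$ turns it into the operator on $K_H(X)$ attached to $\m(V\to F\times F)$. This proves (3).

(4) Changing $\delta$ to $\one$ integrates out $b_k$. The last display, for $V=F\times F$ and the flag $b_k$, shows that this amounts to replacing $a_k$ by $\one*a_k=c\,a_k$.
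\end{proof}

\subsection{Comparison of the quantum products}

Now let $\pi:X\to Y$ be any flag bundle. We put $\bar\mu^\pi_n:=\mathsf g_\pi^{-1}\mu_n$.

\begin{thm}\label{npoint}
Let $n\ge1$, $a_k\in K_H(X)[\![t]\!]$ and $b_k\in K_H(Y)[\![t]\!]$.
\begin{enumerate}
\item The series $\Delta^{n-1}\bar\mu_n^\pi(a_1,\dots,a_n)$ and $\bar\mu^\pi_n(a_1,\pi^*b_2,\dots,\pi^*b_n)$ are $\pi$-finite.
\item $\pi_!\,\bar\mu^\pi_n(a_1,\dots,a_n)=\mu_n^Y(\pi_!a_1,\dots,\pi_!a_n)$.
\item $\spe\,\bar\mu^\pi_n(\pi^*b_1,\dots,\pi^*b_n)=\pi^*\mu^Y_n(b_1,\dots,b_n)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{ring} and $\pi_!1=1$, we may assume $n\ge2$. Suppose first that $X=E/B$. Parts (1) and (3) of Lemma~\ref{dict} give
\begin{equation}\label{key}
\one_\tJ*\bar\mu^\pi_{n,\gamma}=O[\Eis(\psi_\tJ;\delta,\dots,\delta)].
\end{equation}
For $\tJ=\emptyset$, Theorem~\ref{Eis}(1) and Lemma~\ref{dict}(4) prove (1). For $\tJ=\tI$, we set $Q^d=1$. By Theorem~\ref{Eis}(2), the right side of~\eqref{key} becomes $c^{1-n}O[1]$. Now~\eqref{sym}, Lemma~\ref{dict}(2) and the injectivity of $\pi^*$ prove (2).

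In general, let $X=E/P(\tJ)$. Both $\varpi:E/B\to X$ and $\tilde\pi:=\pi\varpi$ are bundles of complete flags, the first for the adjoint group of the Levi quotient of $P(\tJ)$. We have $\tilde\pi_!=\pi_!\varpi_!$ and $\varpi_!\varpi^*=\mathrm{id}$. The operator $\mathsf h:=\mathsf g_\varpi^{-1}\mathsf g_{\tilde\pi}$ is the part of $\bar\mu_1^\varpi$ of degree zero over $Y$, and $\bar\mu_n^\varpi=\mathsf h\,\bar\mu_n^{\tilde\pi}$. Assertion (2) for $\varpi$ gives $\varpi_!\mathsf h=\mathsf g_\pi\varpi_!$, and then
\begin{equation}\label{descent}
\bar\mu_n^\pi(a_1,\dots,a_n)=\varpi_!\,\bar\mu_n^{\tilde\pi}(\varpi^*a_1,\dots,\varpi^*a_n).
\end{equation}
So (1) and (2) for $\pi$ follow from (1) and (2) for $\tilde\pi$.

For (3), note that $\varpi^*\det T_\pi=\mathcal L_{2\rho-2\rho_\tJ}$. Hence $\spe\circ\varpi_!$ acts on the variables $Q^d$ by $\spe_\tJ$. Evaluate~\eqref{key} for $\tilde\pi$ on the classes $\tilde\pi^*b_k$, and apply $\spe_\tJ$. By Lemma~\ref{dict}(4), Theorem~\ref{Eis}(3) and Lemma~\ref{dict}(2), the right side becomes
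\[
c^{-n}c_\tJ\,O[1](\tilde\pi^*b_1,\dots,\tilde\pi^*b_n)=c_\tJ\,\tilde\pi^*\mu^Y_{n,\gamma}(b_1,\dots,b_n).
\]
By~\eqref{sym} and~\eqref{descent}, the left side becomes $c_\tJ\varpi^*$ of the coefficient of $Q^\gamma$ in $\spe\,\bar\mu^\pi_n(\pi^*b_1,\dots,\pi^*b_n)$. This proves (3).
\end{proof}

\begin{thm}\label{main}
Let $\pi:X\to Y$ be a flag bundle.
\begin{enumerate}
\item For $a,b\in K_H(X)$, the series $\Delta\cdot(a\star b)$ is $\pi$-finite. The space $qK_H^t(X/Y)$ is closed under $\star_\bx$, order by order in $\bx$.
\item The map $\pi_!:qK^t_H(X/Y)\to qK^t_H(Y)$ is unital and surjective, and $\pi_!(a\star_\bx b)=\pi_!a\star_{\pi_!\bx}\pi_!b$.
\item For $a,b\in K_H(Y)$, the series $\pi^*a\star\pi^*b$ is $\pi$-finite, and $\spe(\pi^*a\star\pi^*b)=\pi^*(a\star b)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\bar\mu_n^\bx:=\mathsf g_\pi^{-1}\mu_n^\bx$. Every term of $1-\bar\mu_1^\bx$ has positive order in $\bx$ or nonzero degree over $Y$. Hence
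\begin{equation}\label{geom}
a\star_\bx b=\sum_{k\ge0}(1-\bar\mu_1^\bx)^k\,\bar\mu_2^\bx(a,b),
\end{equation}
and only finitely many $k$ contribute to a given order in $\bx$ and a given degree over $Y$. Since $\Delta^{-1}\in\Z[Q][\![t]\!]$, Theorem~\ref{npoint}(1) proves (1) and the finiteness in (3). By Theorem~\ref{npoint}(2), $\pi_!$ takes~\eqref{geom} to the same expansion of $\pi_!a\star_{\pi_!\bx}\pi_!b$ in terms of the $\mu^Y_n$. Theorem~\ref{npoint}(3) proves the identity in (3) in the same way.

It remains to prove surjectivity. We have $\pi_!(Q^\beta\pi^*b)=Q^{\pi_*\beta}b$. Every effective class on $Y$ lifts to $X$, because an $L$-bundle on a smooth curve has a reduction to $B$.
\end{proof}

\subsection{Partial flag manifolds}

Fix a Borel subgroup $B_G$ with $H\subset B_G\subset P'\subset P$. The manifold $X=G/P$ is a flag bundle over a point, and $qK^t_H(X/\pt)=K_H(X)[Q][\![t]\!]$. Let $\wp_X$ be its Poincar\'e polynomial. For a Schubert cell $X_u^\circ:=B_GuP/P$, we define the \emph{motivic Schubert class}
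\[
\sigma^P_u:=\wp_X\cdot t^{\dim X_u^\circ}\,\m(X_u^\circ\to X)/\la(\Omega_X).
\]
Up to normalization, these are the dual motivic classes studied in~\cite{AMSS}. Schubert varieties have rational singularities, so Lemma~\ref{log} gives $\sigma_u^P\equiv[\cO_{\overline{X_u^\circ}}]$ modulo $t$. In particular, they form a basis of $K_H(X)[\![t]\!]$ over $K_H(\pt)[\![t]\!]$.

\begin{cor}\label{GP}
Let $\Delta$ be formed from the roots of $G$. Then $\Delta\cdot(a\star b)\in K_H(G/P)[t,Q]$ for $a,b\in K_H(G/P)$. For $\pi:G/P'\to G/P$, the map
\[
\pi_!:\bigl(K_H(G/P')[Q][\![t]\!],\star\bigr)\to\bigl(K_H(G/P)[Q][\![t]\!],\star\bigr)
\]
is a surjective morphism of algebras with $\pi_!\sigma_u^{P'}=\sigma_u^P$. These maps are compatible with composition, and they reduce to $(\dagger)$ modulo $t$.
\end{cor}

\begin{proof}
On $\overline M_{0,3}(G/P,\beta)$, the group $G$ preserves the boundary. So the logarithmic tangent bundle surjects onto $\ev_0^*T_{G/P}$, and $\Lambda_{G/P}/\ev_0^*\la(\Omega_{G/P})$ is a polynomial in $t$. Hence each coefficient of $\mu_2$, $\mu_1^{-1}$ and $\star$ is a polynomial in $t$. The assertions about products now follow from Theorem~\ref{main}.

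The map from a cell of $G/P'$ onto its image is $H$-equivariantly a linear projection. So $t^{\dim X_u^\circ}\m(X_u^\circ\to G/P')$ pushes forward to the corresponding class of the image. Since $\wp_{G/P'}=\wp_\pi\wp_{G/P}$, we get $\pi_!\sigma^{P'}_u=\sigma_u^P$. The last two assertions follow from this.
\end{proof}

\section{Examples: $L=PGL(2)$}\label{sec:ex}

Here $H$ is trivial.

\begin{itemize}
\item Let $X=\P^1$ and $Y=\pt$, so that $\Delta=1-t^2Q$. Put $\sigma:=[\cO_\pt]/(1-t)$. Let $N_k$ be the generating series of the three-point invariants with $k$ insertions $\sigma$ and $3-k$ insertions $1$. By Lemma~\ref{log}, it is computed from the varieties of maps with prescribed distinct values at $k$ points. Counting pairs of binary forms and removing their common zeros gives $N_1=(1-tQ)/(1-Q)$ and
\[
\frac{N_0}{N_1}=1+t,\qquad\frac{N_2}{N_1}=\frac{(1-t)Q}{\Delta},\qquad\frac{N_3}{N_1}=\frac{Q(1-2tQ+t^2Q)}{\Delta^2}.
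\]
It follows that
\[
\sigma\star\sigma=\frac{Q\,(1-2t\sigma)}{1-t^2Q}.
\]
So the denominator in Theorem~\ref{fpush} cannot be dropped. We have $\pi_!\sigma=1/(1+t)$, and $\pi_!$ sends the right side to $1/(1+t)^2$. This checks Theorem~\ref{fpush} without using \S2.

\item Let $X\to Y=\P^1$ be the first Hirzebruch surface. Let $C$ be its negative section, and let $Q_1$ and $Q_2$ be the Novikov variables of $C$ and of a fiber. For curves of degree one over $Y$, the recursion~\eqref{rec} shows that $\Eis(\psi_\emptyset;\one,\one)$ is $q^{-\al^\vee/2}$ if $b_0\in C$, and is $q^{\al^\vee/2}$ otherwise. Put $\varsigma:=(1-[\cO(-C)])/(1-t[\cO(-C)])$. The part of $\pi^*\sigma\star\pi^*\sigma$ of degree one over $Y$ is then
\[
\pi^*(1-2t\sigma)\cdot\bigl(Q_1\,\varsigma+tQ_1Q_2\,(1-t\varsigma)\bigr).
\]
Since $\pi_!\varsigma=1/(1+t)$, the map $\pi_!$ sends the second factor to $Q$. The substitution $\spe$ is $Q_1\mapsto tQ$, $Q_2\mapsto t^{-2}$, and it also sends the second factor to $Q$. Both give the linear term of $\sigma\star\sigma$ found above, as Theorems~\ref{fpush} and~\ref{fpull} predict.
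\end{itemize}

\end{document}
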